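\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ricc}{\operatorname{Ric}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\w}[2]{\mathrm{w}_{#1,#2}}
\newcommand{\wA}{\mathrm{w}_{\mathbf A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{One vector field for the Weyl scalars of a Ricci soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Catino and Mastrolia on the triviality of compact Ricci solitons with a vanishing Weyl scalar. The result follows by applying the divergence theorem once, to an explicit vector field. Every term is evaluated by three elementary contraction rules. We also show in a few lines that the vanishing of the Cao--Chen tensor forces that of the Cotton tensor, and we reach the Einstein conclusion without quoting any classification result.
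\end{abstract}

\maketitle

\section{Introduction}

The Ricci soliton equation controls the Ricci tensor, and many rigidity theorems are obtained by adding a hypothesis on the rest of the curvature, the Weyl tensor $W$. A connected Riemannian manifold $(M^n,g)$ is a \emph{gradient Ricci soliton} if
\[
\ricc+\nabla^2f=\lambda g
\]
for a smooth function $f$ and a constant $\lambda$. Every compact Ricci soliton is of this kind \cite{per}. Throughout, $n\geq4$ and $M$ has no boundary.

A compact soliton is known to be Einstein if $W=0$ \cite{elm,cwz}, if $\diver W=0$ \cite{fg,ms}, if its Bach tensor vanishes \cite{cc2}, or if $\diver^4W=0$ \cite{cmm}. Catino and Mastrolia \cite{cm} unified these results by considering the \emph{Weyl scalars}
\begin{align*}
\w01&=W_{tijk}f_{tj}f_{ik}, & \w02&=W_{tijk}f_{ik}f_tf_j, & \w11&=W_{tijk,t}f_{ik}f_j,\\
\w12&=W_{tijk,t}f_{ikj}, & \w21&=W_{tijk,tk}f_{ij}, & \w41&=W_{tijk,tkji}
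\end{align*}
and, for $\mathbf A=(a_1,\dots,a_6)\in\RR^6$, the combination
\[
\wA=a_1\w01+a_2\w02+a_3\w11+a_4\w12+a_5\w21+a_6\w41 .
\]
Put $\kappa=\frac{n-3}{n-2}$ and, for $\omega\in\RR$,
\begin{equation}\label{abc}
\begin{aligned}
2\alpha&=a_1-\kappa(a_4+a_5)+\omega\kappa a_6,\\
4\beta&=(n-4)a_1-(n-2)a_2-(n-3)a_3-\omega\big[(n-2)a_1-(n-3)a_5\big],\\
2\gamma&=(n-2)(a_2+\omega a_1).
\end{aligned}
\end{equation}
Let $C$ be the Cotton tensor and $D$ the tensor of H.-D.~Cao and Q.~Chen \cite{cc1}. The main results of \cite{cm} can be stated as follows.

\begin{theorem}\label{main}
Let $(M^n,g,f)$, $n\ge4$, be a compact gradient Ricci soliton with $\wA\equiv0$. Suppose that, for some $\omega\in\RR$, either
\begin{itemize}
\item[(i)] $\alpha\gamma>\beta^2$, or
\item[(ii)] $\beta=0$ and exactly one of $\alpha,\gamma$ is zero.
\end{itemize}
Then $C\equiv D\equiv0$ and $(M,g)$ is Einstein.
\end{theorem}

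Case (i) gives the main triviality result \cite[Proposition 4.3]{cm}, which we restate as Proposition \ref{cmprop}. Case (ii) consists of the degenerate cases of \cite[Proposition 4.2]{cm}. All numbers refer to the arXiv version of that paper.

The proof in \cite{cm} treats the scalars one at a time. It derives a list of pointwise identities, then a list of weighted integral identities, and combines them. The passage to the Einstein condition is taken from \cite{cc2,fg,ms}. We keep the two central ideas of \cite{cm}, namely the free weight $e^{-\omega f}$ and the positivity of a quadratic form in $(C,D)$, and we replace both lists by one computation. There are three steps:
\begin{itemize}
\item[1.] we contract an arbitrary trace-free vector-valued two-form with derivatives of $f$ (Section \ref{sec2});
\item[2.] we write down a vector field $V$ such that both $\wA-\diver V$ and $\ip V{\nabla f}$ are quadratic forms in $(C,D)$ (Section \ref{sec3});
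\item[3.] we integrate $\diver(e^{-\omega f}V)$ (Sections \ref{sec3} and \ref{sec4}).
\end{itemize}
The proof uses neither the Bach tensor nor the higher integrability conditions of \cite{cmm}, and the weight is differentiated only once. The contraction rules also give the implication $D=0\Rightarrow C=0$, without the study of the level sets of $f$ by which it is proved in \cite{cc2}. For completeness we include the known short proof that $C=0$ implies Einstein. Section \ref{sec5} contains applications.

\section{Preliminaries}\label{sec2}

We use orthonormal frames and sum over repeated indices. Indices after a comma, or attached to a function, denote covariant derivatives, taken from left to right. The signs are those of \cite{cm}: $R_{ik}=R_{ijkj}$, and the Ricci identity for a one-form is $\theta_{i,jk}-\theta_{i,kj}=\theta_tR_{tijk}$. In particular,
\begin{equation}\label{ricci}
f_{ijk}-f_{ikj}=f_tR_{tijk}.
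\end{equation}
The tensors $W$, $C$ and $D$ are defined by
\begin{align*}
R_{tijk}&=W_{tijk}+\tfrac1{n-2}(R_{tj}g_{ik}-R_{tk}g_{ij}+R_{ik}g_{tj}-R_{ij}g_{tk})
-\tfrac{R}{(n-1)(n-2)}(g_{tj}g_{ik}-g_{tk}g_{ij}),\\
C_{ijk}&=R_{ij,k}-R_{ik,j}-\tfrac1{2(n-1)}(R_kg_{ij}-R_jg_{ik}),\\
(n-2)D_{ijk}&=R_{ij}f_k-R_{ik}f_j-(v_kg_{ij}-v_jg_{ik}),\qquad v_k=\tfrac1{n-1}(Rf_k-R_{tk}f_t).
\end{align*}
We also set
\[
U_{ijk}=W_{tijk,t},\qquad E_{ijk}=f_tW_{tijk}.
\]
On every Riemannian manifold the second Bianchi identity gives the classical formula $U=-\kappa C$.

Call a tensor field $Z$ \emph{admissible} if $Z_{ijk}=-Z_{ikj}$ and $Z_{iik}=0$. All traces of such a tensor vanish. The tensors $C,D,E,U$ are admissible. We write $\ip Z{Z'}=Z_{ijk}Z'_{ijk}$.

\begin{lemma}\label{rules}
On a gradient Ricci soliton, every admissible $Z$ satisfies
\begin{align}
Z_{ijk}f_{ijk}&=-\tfrac12\ip ZC,\label{r1}\\
Z_{ijk}f_{ij}f_k&=-\tfrac{n-2}2\ip ZD,\label{r2}\\
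Z_{ijk,kj}f_i&=-\tfrac12\ip ZC.\label{r3}
\end{align}
Moreover, $E=D-C$.
\end{lemma}

\begin{proof}
Terms containing $g_{ij}$ or $g_{ik}$ disappear on contraction with $Z$. Hence $\ip ZC=2Z_{ijk}R_{ij,k}$ and $(n-2)\ip ZD=2Z_{ijk}R_{ij}f_k$. Substituting $R_{ij}=\lambda g_{ij}-f_{ij}$ gives \eqref{r1} and \eqref{r2}.

By skew-symmetry and the Ricci identity,
\[
2Z_{ijk,kj}=Z_{ijk,kj}-Z_{ijk,jk}=Z_{tjk}R_{itjk}+Z_{itk}R_{tk}-Z_{ijt}R_{tj}=Z_{tjk}R_{itjk}.
\]
Contracting with $f_i$ and using \eqref{ricci}, we get $Z_{ijk,kj}f_i=Z_{tjk}f_{tjk}$. This proves \eqref{r3}.

Finally, contract \eqref{ricci} with $Z_{ijk}$. The left side gives $-\ip ZC$. By the decomposition of $R_{tijk}$, the right side gives $\ip ZE-\ip ZD$. Now take $Z=C+E-D$.
\end{proof}

The relation $E=D-C$ is due to Cao and Chen \cite[Lemma 3.1]{cc2}. For $Z=U$, rule \eqref{r3} is equivalent to a formula of Yang and Zhang \cite[proof of Theorem 6.1]{yz}. An integrated form of that case appears in \cite{cmm}.

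\section{Weyl scalars as divergences}\label{sec3}

\subsection{The pointwise identity}
Define
\begin{align*}
2P&=\big[a_1-\kappa(a_4+a_5)\big]|C|^2+\big[(n-4)a_1-(n-2)a_2-(n-3)a_3\big]\ip CD+(n-2)a_2|D|^2,\\
2Q&=\kappa a_6|C|^2-\big[(n-2)a_1-(n-3)a_5\big]\ip CD+(n-2)a_1|D|^2 .
\end{align*}
By \eqref{abc}, we have $P+\omega Q=\alpha|C|^2+2\beta\ip CD+\gamma|D|^2$.

\begin{lemma}\label{key}
On a gradient Ricci soliton, let
\[
V_k=Z_{ijk}f_{ij}+a_6U_{kij,ji},\qquad\text{where}\quad Z=a_5U-a_1E.
\]
Then $\wA=\diver V+P$ and $\ip V{\nabla f}=Q$.
\end{lemma}

\begin{proof}
Rules \eqref{r2} and \eqref{r3} give
\begin{equation}\label{flux}
\ip V{\nabla f}=-\tfrac{n-2}2\ip ZD-\tfrac{a_6}2\ip UC .
\end{equation}
The symmetries of $W$ give $W_{tijk,k}=U_{jit}$, so that
\[
E_{ijk,k}f_{ij}=W_{tijk}f_{tk}f_{ij}+U_{jit}f_{ji}f_t=-\w01-\w11 .
\]
Together with \eqref{r1}, this yields
\[
\diver V=a_1(\w01+\w11)+a_5\w21+a_6\w41-\tfrac12\ip ZC .
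\]
By \eqref{r1} and \eqref{r2} with $j$ and $k$ exchanged,
\[
\w02=\tfrac{n-2}2\ip ED,\qquad \w11=\tfrac{n-2}2\ip UD,\qquad \w12=\tfrac12\ip UC .
\]
Therefore
\begin{equation}\label{rest}
\wA-\diver V=\tfrac12\ip{Z+a_4U}C+\tfrac{n-2}2\ip{a_2E+(a_3-a_1)U}D .
\end{equation}
Substitute $U=-\kappa C$, $E=D-C$ and $Z=(a_1-\kappa a_5)C-a_1D$. Then \eqref{flux} becomes $Q$ and \eqref{rest} becomes $P$.
\end{proof}

\subsection{The integral identity}
Lemma \ref{key} says that, for every $\omega\in\RR$,
\begin{equation}\label{local}
\wA\,e^{-\omega f}=\diver(e^{-\omega f}V)+(P+\omega Q)\,e^{-\omega f}.
\end{equation}
The divergence theorem now gives the formula of \cite[Corollary 4.1]{cm}.

\begin{cor}\label{int}
On a compact gradient Ricci soliton,
\[
\int_M\wA\,e^{-\omega f}=\int_M\big(\alpha|C|^2+2\beta\ip CD+\gamma|D|^2\big)e^{-\omega f}.
\]
\end{cor}

For $\wA=\w01$, $n=4$ and $\omega=0$, this goes back to X.~Cao and Tran \cite{ct}.

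\section{Proof of the main results}\label{sec4}

Write $\alpha\gamma-\beta^2=\delta_2\omega^2+2\delta_1\omega+\delta_0$, where the $\delta_i$ depend on $\mathbf A$. The sets of coefficients considered in \cite{cm} are
\begin{gather*}
\Omega_+=\{\delta_2>0\},\qquad
\Omega_0=\{\delta_2=0,\ \delta_1\ne0\}\cup\{\delta_2=\delta_1=0,\ \delta_0>0\},\\
\Omega_d=\{\delta_1^2>\delta_0\delta_2\},\qquad \Omega_-=\Omega_d\cap\{\delta_2<0\}.
\end{gather*}

\begin{proposition}\label{cmprop}
If $\wA\equiv0$ on a compact gradient Ricci soliton for some $\mathbf A\in\Omega_+\cup\Omega_0\cup\Omega_-\cup\Omega_d$, then $C\equiv D\equiv0$.
\end{proposition}

\begin{proof}
On each of these sets the polynomial $\delta_2\omega^2+2\delta_1\omega+\delta_0$ takes a positive value. For such an $\omega$ the binary form $\alpha x^2+2\beta xy+\gamma y^2$ is definite. By Corollary \ref{int}, its values at the pairs $(C_{ijk},D_{ijk})$ have a sum whose weighted integral is zero. Hence $C\equiv D\equiv0$.
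\end{proof}

This completes the proof of \cite[Proposition 4.3]{cm}. For the degenerate cases and the Einstein conclusion we need two further facts. The first is due to Cao and Chen \cite[Lemma 4.2]{cc2}, and we prove it by a shorter argument.

\begin{lemma}\label{DC}
On a gradient Ricci soliton, $D\equiv0$ implies $C\equiv0$.
\end{lemma}

\begin{proof}
Since $C=-E$, the tensor $C$ vanishes wherever $\nabla f=0$. On the open set $\{\nabla f\neq0\}$, take a frame with $e_1=\nabla f/|\nabla f|$. The equation $D=0$ reads
\[
R_{ij}f_k-R_{ik}f_j=v_kg_{ij}-v_jg_{ik}.
\]
Choosing $k=1$ and $j>1$ gives $|\nabla f|R_{ij}=v_1g_{ij}-v_jg_{i1}$. Choosing $i=j\neq k$ with $j,k>1$ gives $v_k=0$ for $k>1$. Hence $R_{ij}=\mu g_{ij}+\nu f_if_j$ for smooth functions $\mu,\nu$ on this set. As $E$ is trace-free and $f_iE_{ijk}=0$, rule \eqref{r2} gives
\[
-|C|^2=\ip EC=2E_{ijk}R_{ij,k}=2\nu E_{ijk}f_{ik}f_j=(n-2)\nu\ip ED=0.\qedhere
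\]
\end{proof}

The second fact is due to Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{fg}; see also \cite{ms}. The proof below is the known one. It combines an identity of X.~Cao \cite{xc} with the argument of X.~Cao, Wang and Zhang \cite{cwz}.

\begin{lemma}\label{CE}
On a compact gradient Ricci soliton, $C\equiv0$ implies that $f$ is constant.
\end{lemma}

\begin{proof}
Let $T_{ijk}=R_{ij,k}-R_{ik,j}$. By \eqref{ricci} and the second Bianchi identity, $T_{ijk}=-f_tR_{tijk}=-R_{tijk,t}$. Thus $(e^{-f}R_{tijk})_{,k}=0$, and tracing gives $R_{ik,k}=R_{ik}f_k$. Differentiating this last equation and commuting derivatives, we find
\[
R_{ik,jk}-f_kR_{ik,j}=R_{ik}(f_{kj}+R_{kj})+R_{tk}R_{tijk}=-f_{tk}R_{tijk}.
\]
Two integrations by parts in the index $k$ now give
\[
\int_MR_{ij,k}R_{ik,j}\,e^{-f}=\int_MR_{ij}f_{tk}R_{tijk}\,e^{-f}=\int_MR_{ij,k}T_{ijk}\,e^{-f}=\frac12\int_M|T|^2e^{-f}.
\]
Since $\frac12|T|^2=|\nabla\ricc|^2-R_{ij,k}R_{ik,j}$, it follows that
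\[
\int_M|\nabla\ricc|^2e^{-f}=\int_M|T|^2e^{-f}.
\]
If $C=0$, then $|T|^2=\frac1{2(n-1)}|\nabla R|^2$, whereas $|\nabla\ricc|^2\ge\frac1n|\nabla R|^2$. As $n<2(n-1)$, the scalar curvature is constant. Then $\Delta f=n\lambda-R$ is constant, and so is $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (i), Corollary \ref{int} gives $C\equiv0$, as in Proposition \ref{cmprop}. In case (ii) it gives $C\equiv0$ or $D\equiv0$, and hence $C\equiv0$ by Lemma \ref{DC}. By Lemma \ref{CE}, $f$ is constant. So $g$ is Einstein and $D\equiv0$.
\end{proof}

\section{Some special cases}\label{sec5}

Four more Weyl scalars are introduced in \cite{cm}. Lemma \ref{rules} and the Leibniz rule give
\begin{align*}
\w03&:=W_{tijk}f_{ikj}f_t=\tfrac12\ip EC, &
\w22&:=W_{tijk,tk}f_if_j=(U_{ijk}f_if_j)_{,k}-\w11,\\
\w31&:=W_{tijk,tkj}f_i=\tfrac\kappa2|C|^2, &
\w04&:=W_{tijk}f_{ikjt}=(W_{tijk}f_{ikj})_{,t}-\w12 .
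\end{align*}
Each of them therefore has the form $\diver V+P$ with $\ip V{\nabla f}=Q$, where $P$ and $Q$ are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|}
\hline
 & \w03 & \w04 & \w22 & \w31\\ \hline
2P & \ip CD-|C|^2 & \kappa|C|^2 & (n-3)\ip CD & \kappa|C|^2\\ \hline
2Q & 0 & \ip CD-|C|^2 & 0 & 0\\ \hline
\end{array}
\]
By linearity, Theorem \ref{main} holds for combinations of all ten scalars, with $\alpha,2\beta,\gamma$ the coefficients of $P+\omega Q$. Below, $B_{ij}=\frac1{n-3}W_{ikjl,lk}+\frac1{n-2}W_{ikjl}R_{kl}$ is the Bach tensor.

\subsection*{1. A single scalar}
Take $\omega=1$. For $W_{ijkl}R_{ik}R_{jl}=\w01$ we get $\alpha\gamma-\beta^2=\frac{n-3}4>0$. For each of
\[
W_{ijkl,i}R_{jl,k}=-\w12,\qquad W_{ijkl,ilk}f_j=\w31,\qquad W_{ijkl,ilkj}=\w41,
\]
we get $P+Q=\frac\kappa2|C|^2$. For $B_{ij}f_if_j=-\frac1{n-3}\w22-\frac1{n-2}\w02$ we get $P+Q=-\frac12|D|^2$. So a compact soliton on which one of these five scalars vanishes is Einstein. This is \cite[Proposition 1.1]{cm}.

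\subsection*{2. Variants of the Bach tensor}
The scalar
\[
\Big(c_1W_{ikjl,lk}+c_2W_{tikj,t}f_k+\tfrac1{n-2}W_{ikjl}R_{kl}\Big)R_{ij}
\]
equals $\wA$ with $\mathbf A=(\frac1{n-2},0,-c_2,0,c_1,0)$. With $x=\omega\,[1-(n-3)c_1]$ and $s=\frac{n-4}{n-2}+(n-3)c_2$, we have
\[
16(\alpha\gamma-\beta^2)=\tfrac{4x}{n-2}-(s-x)^2.
\]
If $c_1\ne\frac1{n-3}$, we may choose $x=s+\frac2{n-2}$. The right side is then $\frac{4(n-3)}{(n-2)^2}[1+(n-2)c_2]$, which is positive for $c_2>-\frac1{n-2}$. This proves \cite[Proposition 1.2]{cm}.

\subsection*{3. Mixed scalars}
Let $c>0$, and add to $B_{ij}R_{ij}+c\,\w41$ any combination of $\w02$, $\w03$, $\w11$, $\w12$, $\w22$, $\w31$. The sum has $2Q=\kappa c|C|^2+|D|^2$, so (i) holds for large $\omega$. In dimension four, the scalar
\[
c_1\w41+c_2\w31+c_3(\w22+\w11)-c_4\w21-c_5\w12-c_6\w04+\tfrac12\w01
\]
has $4P=(1+c_2+c_4+c_5-c_6)|C|^2$. If this coefficient is nonzero, (ii) holds with $\omega=0$. In both situations, a compact soliton on which the scalar vanishes is Einstein.

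These two statements correspond to \cite[Propositions 1.3 and 1.4]{cm}, but some signs differ. The term $W_{tijk,tk}R_{ij}=-\w21$ enters $B_{ij}R_{ij}$ with coefficient $-\frac1{n-3}$. Also, the sign of $|C|^2$ in our formula for $\w04$, which is forced by $\int_M\w04=-\int_M\w12$, is opposite to the one in \cite[Lemma 3.2]{cm}. We do not claim those two applications with the signs printed there. Neither point affects Theorem \ref{main} or Proposition \ref{cmprop}.

\begin{rem}
Let the soliton be complete, noncompact and shrinking, and suppose that $\wA\equiv0$ with $\mathbf A\in\Omega_+$. Since $\delta_2$ is the determinant of the form $Q$, this form is definite. For large $\omega>0$, the form $P+\omega Q$ is definite with the same sign. The sublevel sets of $f$ are compact \cite{cz}, so for every regular value $t$ equation \eqref{local} gives
\[
\int_{\{f\le t\}}(P+\omega Q)e^{-\omega f}+e^{-\omega t}\int_{\{f=t\}}\frac{Q}{|\nabla f|}=0 .
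\]
Both terms have the same sign, and letting $t\to\infty$ we obtain $C\equiv D\equiv0$. Thus, for $\mathbf A\in\Omega_+$, the curvature bound assumed in \cite[Remark 5.1]{cm} is not needed. The idea of using the sign of this extra term comes from the cutoff argument in \cite{cmm}.
\end{rem}

\end{document}
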